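\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Equidistant decompositions of codimension one]{Equidistant decompositions of codimension one in Euclidean spaces and spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the submetries from $\R^n$ onto one-dimensional spaces, a result previously known only for the plane. We also prove that submetries of $S^n$ with connected fibers have finitely many possible one-dimensional bases when $n\geq4$, which is false for $n=2,3$.
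\end{abstract}
\maketitle

\section{Introduction}
A \emph{submetry} is a map which sends each metric ball onto a ball of the same radius. Submetries are the quotient maps of decompositions into closed equidistant sets. Those with a one-dimensional base are the metric analogues of isoparametric foliations, but their fibers need not be smooth, or even manifolds. Throughout, $n\geq 2$ and $S^n$ is the unit sphere.

\begin{theorem}\label{flat}
Let $P:\R^n\to Y$ be a submetry with connected fibers onto a one-dimensional space. Up to isometries, $P$ is one of the following:
\begin{enumerate}
\item a coordinate function;
\item the distance from a closed convex set with empty interior, other than a hyperplane;
\item the orthogonal projection onto $\R^2$, followed by one of the spirals $P_{h,1}:\R^2\to[0,a]$ of Section~\ref{spirals}.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{round}
Let $P:S^n\to[0,a]$ be a submetry, with $a>0$. Then
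\begin{enumerate}
\item $a=\pi/k$ for an integer $k$.
\item If $n\geq4$ and the fibers are connected, then $k$ divides $\lcm(1,2,\dots,n-1)$.
\end{enumerate}
\end{theorem}

Sukhorebska recently classified the submetries of $\R^2$ and $S^2$ onto one-dimensional spaces~\cite{Su}. This gives Theorems~\ref{flat} and~\ref{round}(1) for $n=2$. The middle fibers of her spherical examples are the sphere-filling ropes of Gerlach and von der Mosel~\cite{GM}. She also settled Theorem~\ref{flat} for every $n$ when $Y$ is not a compact interval, using~\cite{BG} and~\cite{KL}, so we treat only compact intervals.

For isoparametric foliations, M\"unzner proved that $k\in\{1,2,3,4,6\}$~\cite{Mu}. For submetries of $S^2$ and $S^3$ with connected fibers, infinitely many values of $k$ occur, so the hypothesis $n\geq4$ is sharp. We do not know whether M\"unzner's list is the complete list for $n\geq 4$.

A submetry is \emph{transnormal} if all its fibers are manifolds. Kapovitch and Lytchak asked whether every base of a submetry from a sphere is also the base of a transnormal one, and singled out one-dimensional bases as already nontrivial~\cite[Question 1.10]{KL}. The base cannot be a circle, since $P$ would lift to an open map $S^n\to\R$. Folding the distance from a point gives a transnormal submetry onto $[0,\pi/k]$. So Theorem~\ref{round}(1) yields:

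\begin{cor}
Every one-dimensional base of a submetry from $S^n$ is the base of a transnormal submetry from $S^n$.
\end{cor}

\section{Spirals in the plane}\label{spirals}
This section describes the known Euclidean examples. Fix $a>0$, and define the \emph{fold} $f:\R\to[0,a]$ by $f(t)=\operatorname{dist}(t,2a\Z)$. If $C\subset\R^n$ is closed and convex with empty interior, and $d_C$ is the distance from $C$, then $f\circ d_C$ is a submetry. Its fibers are disconnected.

For a real number $h\geq0$ and an integer $j\geq0$, define a submetry $P_{h,j}:\R^2\to[0,a]$ by
$$P_{h,j}(x,y)=\begin{cases} f\big(|(x,y)|\big) & x\leq0,\\ f(y) & 0\leq x\leq h,\\ f\big(ja+|(x-h,y-ja)|\big) & x\geq h.\end{cases}$$
A fiber crosses the middle strip at the heights $\pm t+2a\Z$, for some $t$. Half-circles on the left join height $y$ to $-y$, and half-circles on the right join $y$ to $2ja-y$. Hence all fibers are connected if and only if $j=1$. The maps $P_{h,1}$ are the spirals of~\cite{Su}. Theorem~\ref{flat} therefore follows from:

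\begin{theorem}\label{flat2}
Up to isometries of $\R^n$ and $[0,a]$, every submetry $\R^n\to[0,a]$ is either some $f\circ d_C$, or the orthogonal projection onto $\R^2$ followed by some $P_{h,j}$.
\end{theorem}

\section{Focal points}\label{focal}
Here we collect the local facts that we need. Let $X$ be $\R^n$ or $S^n\subset\R^{n+1}$; norms and inner products are those of the ambient Euclidean space. Let $(\cs t,\sn t)$ be $(1,t)$ or $(\cos t,\sin t)$ respectively. Put $\ct=\cs/\sn$, with $\ct\infty=0$ on $\R^n$ and $\ct\pi=-\infty$ on $S^n$. A unit vector $v$ at $p$ determines the geodesic $c_v(t)=\cs t\cdot p+\sn t\cdot v$.

Let $P:X\to[0,a]$ be a submetry. Write $L_0=P^{-1}(0)$, $L_a=P^{-1}(a)$ and $L=L_0\cup L_a$. A unit speed geodesic $c$ is \emph{horizontal} if $P(c(t))=f(t+\text{const})$. Limits of horizontal geodesics are horizontal. Since $P=d_{L_0}=a-d_{L_a}$, each point outside $L$ lies on a unique segment of length $a$ from $L_0$ to $L_a$. Thus $L_0$ and $L_a$ have reach at least $a$, and the other fibers are $C^{1,1}$ hypersurfaces.

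We use the basic theory of sets of positive reach~\cite[Section 4]{Fe}. At $p\in L$, the tangent cone $T_p$ and normal cone $N_p$ of $L$ are mutually polar convex cones in $T_pX$. A unit vector $v$ lies in $N_p$ if and only if $c_v$ is horizontal on $[0,a]$, if and only if
\begin{equation}\label{reach}
2\lb q-p,v\rb\leq\ct a\cdot|q-p|^2\quad\text{for all $q$ in the fiber of $p$.}
\end{equation}
Let $\Lambda_p=N_p\cap(-N_p)$, the orthogonal complement of $T_p$. It is nonzero, because $L$ has empty interior. A horizontal geodesic continues horizontally through $p$ exactly when its velocity lies in $\Lambda_p$. We call $v\in N_p$ \emph{terminal} if $v\notin\Lambda_p$. By~\eqref{reach}, this is an open condition on normal vectors of $L$, and
$$L'=\{p\in L\mid\dim\Lambda_p=1\}$$
is open in $L$. If $N_p\neq\Lambda_p$, then every vector in the relative interior of $N_p$ is terminal.

A theorem of Lytchak~\cite[Theorem 1.2]{Ly2} says that an $m$-dimensional set of positive reach is $C^{1,1}$-diffeomorphic to a convex set near any point with an $m$-dimensional tangent cone. So $L'$ is locally the image of a convex body in $\R^{n-1}$ under a $C^{1,1}$ embedding. We denote its boundary by $E$, and a local Lipschitz unit normal field of $L'$ by $\nu$. The \emph{focal set}
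$$F=\{p\in L\mid\dim N_p\geq2\}=(L\setminus L')\cup E$$
is closed, and $L\setminus F$ is a $C^{1,1}$ hypersurface. The following lemma is close to~\cite[Corollary 3.4]{Ly2}.

\begin{lem}\label{lip}
$L$ is a countable union of sets on each of which $p\mapsto\Lambda_p$ is Lipschitz.
\end{lem}
\begin{proof}
Fix $p$, and choose a basis $e_i\in T_p$ of the span of $T_p$. Let $q\in L$, with $t=|q-p|$ small, and let $m\in\Lambda_q$ be a unit vector. There are points $q_i=p+te_i+o(t)$ in $L$. By~\eqref{reach} at $q$, the vectors $(q_i-p)/t$ have inner product $O(t)$ with $m$. By~\eqref{reach} at $p$, they lie within $O(t)$ of the span of $T_p$. As they converge to a basis of this span, $m$ lies within $O(t)$ of $\Lambda_p$. So $p\mapsto\Lambda_p$ is pointwise Lipschitz on each set where its dimension is constant. Subdivide these sets according to the constant and the radius in this estimate.
\end{proof}

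For $p\in L$ and $v\in N_p$, define
$$\kappa(v)=\limsup_{L\ni q\to p}\frac{2\lb q-p,v\rb}{|q-p|^2},$$
which is $-\infty$ if $p$ is isolated. When $X=\R^n$, we replace $\kappa$ by $\max(\kappa,0)$. In both cases $\kappa:N_p\to[-\infty,\infty)$ is convex and positively homogeneous. For unit $v$, let $r(v)\in(0,\infty]$ be the first positive time at which $c_v$ meets $F$. Then $c_v$ is horizontal up to time $r(v)$, so $r(v)\in a\Z\cup\{\infty\}$. Since $F$ is closed, $r$ is lower semicontinuous on the set of all unit normal vectors.

\begin{lem}\label{kappa}
$\kappa(v)=\ct r(v)$. If $X=S^n$, then $r(v)\leq\pi$.
\end{lem}
\begin{proof}
Write $c=c_v$ and $r=r(v)$. Let $0<t_0<R<r$, with $t_0<a$, and with $R<2\pi$ on $S^n$. The segment $c([t_0,R])$ meets $L$ only where $L$ is a hypersurface, and near such a point $P$ is a fold of the signed distance from $L$. So on a neighborhood of the segment we can write $P=f(P(p)+u)$, where $u$ is locally $1$-Lipschitz and $u(c(t))=t$. In particular, the segment is shortest among nearby curves with the same ends. This proves that $r\leq\pi$ on $S^n$.

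Near $c(t_0)$, the function $u$ is the distance from the fiber of $p$. For $q\in L$ near $p$, let $y$ be the point at distance $t_0$ from $q$ on the segment from $q$ to $c(R)$. Then
$$R\leq u(y)+d(y,c(R))\leq d(q,c(R)).$$
This says that $2\lb q-p,v\rb\leq\ct R\cdot|q-p|^2$. Hence $\kappa(v)\leq\ct r$, which settles the cases $r=\infty$ on $\R^n$ and $r=\pi$ on $S^n$.

Otherwise, $\dim N_{c(r)}\geq2$, so we can choose distinct unit vectors $w_i\in N_{c(r)}$ converging to $-c'(r)$. For large $i$, the geodesic $c_{w_i}$ misses $F$ on $(0,r)$. So the points $c_{w_i}(r)$ lie in $L$. They are distinct, converge to $p$, and have distance $r$ from $c(r)$. Hence $\kappa(v)\geq\ct r$.
\end{proof}

On the relative interior of a convex cone, a convex function is continuous or identically $-\infty$. As $r$ takes only countably many values, \emph{$r$ is constant on the unit vectors in the relative interior of any convex cone $C\subset N_p$ with $\dim C\geq2$}. For $p\in F$, let $\ell(p)$ be this constant for $C=N_p$. Passing to limits, every unit vector $v\in N_p$ has the following properties: $r(v)\leq\ell(p)$; the geodesic $c_v$ is horizontal up to time $\ell(p)$; and $c_v(\ell(p))\in F$ if $\ell(p)<\infty$.

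\begin{lem}\label{gap}
Let $p\in F$, let $v\in N_p$ be a unit vector with $s=r(v)<\infty$, and let $q=c_v(s)$. Then $s\leq\ell(q)$, and
\begin{enumerate}
\item if $r=s$ on an arc of a great circle in $N_p$ with $v$ in its interior, then $\ell(q)=s$;
\item if $s<\ell(q)$, then $p\in E$ and $v=\pm\nu(p)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $w=-c_v'(s)$. Then $s=r(w)\leq\ell(q)$. On $S^n$ we may assume that $s<\pi$.

(1) The geodesics in the directions of the arc end at time $s$ on a circular arc $\sigma\subset L$. Parametrize it by arclength with $\sigma(0)=q$. Every $w'\in N_q$ is orthogonal to $\sigma'(0)$, so $\kappa(w')\geq\lb\sigma''(0),w'\rb$. The right side equals $\ct s$ at $w'=w$. Letting $w'\to w$ through the relative interior of $N_q$ gives $\ct\ell(q)\geq\ct s$.

(2) Take a unit vector $w'$ near $w$ in the relative interior of $N_q$. Since $r(w')>s$, the vector $-c_{w'}'(s)$ is a normal vector of $L$ at a point outside $F$. It is thus not terminal, and it is arbitrarily close to $v$. So $v\in\Lambda_p$. If $\dim\Lambda_p\geq2$, then $r$ is constant on the unit sphere of $\Lambda_p$, contrary to (1).
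\end{proof}

Finally, suppose that $n\geq3$. Locally, $E$ is parametrized by the graph of a convex function, followed by a $C^{1,1}$ map. The differential of the latter is Lipschitz along the graph. By the theorems of Alexandrov and Rademacher, the parametrization is twice differentiable, and $\nu|_E$ is differentiable, at almost every point. We call such points of $E$ \emph{generic}. At a generic point $p$, the second fundamental form $\II$ of $E$ satisfies
\begin{equation}\label{II}
\lb\II(e,e'),\nu\rb=-\lb\nabla_e\nu,e'\rb,\qquad \lb\II(e,e),w\rb\leq\ct\ell(p)\cdot|e|^2
\end{equation}
for all $e,e'\in T_pE$ and all unit $w\in N_p$. Indeed, the inequality holds on the relative interior of $N_p$ by Lemma~\ref{kappa}, and extends by continuity. In particular, it applies to $w=\pm\nu$.

\section{Focal points repeat}
Both theorems rest on the next statement.

\begin{prop}\label{key}
Let $p_0\in F$. If $X=\R^n$, then $\ell(p_0)=\infty$. If $X=S^n$, then $\ell(p_0)=\pi/g$ for an integer $g\leq n-1$.
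\end{prop}

In the smooth theory, one rotates a normal vector $v$ of a focal submanifold to $-v$, and concludes that the focal points along $c_v$ are placed symmetrically~\cite{Mu}. For us, $-v$ need not be a normal vector. We therefore rotate $v$ only slightly, and reach $-v$ by algebraic continuation.

\begin{proof}
Let $s=\ell(p_0)$, and assume that $s<\infty$ on $\R^n$, or $s<\pi$ on $S^n$. A \emph{link} is a pair $(p,v)$, where $p\in F$ and $v\in N_p$ is a unit vector with $r(v)=s$. Its \emph{reverse} $(q,w)=(c_v(s),-c_v'(s))$ is also a link. To \emph{turn} a link at $p$ is to replace $v$ by $(v+\theta m)/|v+\theta m|$, where $m\in\Lambda_p$. To turn it at $q$ is to do the same to its reverse.

\emph{Step 1. There is a nonempty set $\cS$ of links, each of which satisfies $\Lambda_p\not\subset\R v$ and $\Lambda_q\not\subset\R w$, and remains in $\cS$ when turned at either end with $|\theta|$ small.}

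Suppose first that some link has both $v$ and $w$ terminal. Let $\cS$ consist of all such links. It is open among unit normal vectors of $L$, since being terminal is open and $r$ is lower semicontinuous. So $\cS$ has the required properties.

Suppose next that there is no such link, but that $N_p\neq\Lambda_p$ at some point with $\ell(p)=s$. Let $\cS$ consist of the links with $v$ terminal and $\ell(p)=s$. A small turn at $p$ keeps $r=s$, by semicontinuity and $r\leq\ell(p)$. Hence $\ell(q)=s$ by Lemma~\ref{gap}(1). Moreover $N_q=\Lambda_q$, since otherwise moving $w$ slightly into the relative interior of $N_q$ would give a link terminal at both ends. Thus turning at $q$ produces links. For small turns they lie in $\cS$, again by Lemma~\ref{gap}(1).

In the remaining case, $N_p=\Lambda_p$ whenever $\ell(p)=s$. Then the links with $\ell(p)=s$ form a suitable set $\cS$, by Lemma~\ref{gap}(1).

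\emph{Step 2. Ranks.} Consider all locally Lipschitz maps $\phi=(p,v)$ from open subsets of Euclidean spaces to pairs of ambient vectors, and put $\phi_t=\cs t\cdot p+\sn t\cdot v$. Let $\delta$ be the least integer such that every $\phi$ has rank at most $\delta$ almost everywhere on $\phi^{-1}(\cS)$. Define $\delta(t)$ in the same way, using the rank of $\phi_t$.

For $0<t<s$ and $(p,v)\in\cS$, the point $c_v(t)$ lies outside $F$, on one of two fixed fibers, and $c_v'(t)$ is a unit normal of this $C^{1,1}$ hypersurface. So on each of countably many pieces of $\phi^{-1}(\cS)$, the map $\phi$ is a Lipschitz function of $\phi_t$. Thus
\begin{equation}\label{full}
\delta(t)=\delta\leq n-1\quad\text{for }0<t<s.
\end{equation}

Fix $\phi$. By Lemma~\ref{lip}, $\phi^{-1}(\cS)$ is a countable union of sets $A$, for each of which there is a Lipschitz map $m$ on the domain of $\phi$ with $m(z)\in\Lambda_{p(z)}\setminus\R v(z)$ for $z\in A$. Define
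$$\psi(z,\theta)=\Big(p(z),\frac{v(z)+\theta m(z)}{\mu}\Big),\qquad\mu=|v(z)+\theta m(z)|.$$
For each $z\in A$, we have $\psi(z,\theta)\in\cS$ when $|\theta|$ is small. By Fubini's theorem, for fixed $t$ and almost every $z\in A$, the ranks of $\psi$ and $\psi_t$ at $(z,\theta)$ are at most $\delta$ and $\delta(t)$ for almost all small $\theta$. The derivative $\partial_\theta\psi$ is nonzero and has vanishing first component. So the rank of $\psi$ exceeds that of $p=\phi_0$, and therefore $\delta(0)<\delta$. Reversing links gives $\delta(s)<\delta$.

\emph{Step 3. Reflection.} Fix $z$ as above, with $p,v,m$ differentiable at $z$. The entries of $D\psi_t(z,\theta)$ are polynomials in $\theta$ and $1/\mu$, and replacing $\mu$ by $-\mu$ in them yields $D\psi_{-t}(z,\theta)$. The minors of size $\delta(t)+1$ vanish at infinitely many points of the conic
$$\mu^2=|v(z)+\theta m(z)|^2.$$
This conic is irreducible, because $v(z)$ and $m(z)$ are independent. So the minors also vanish at its point $(\theta,\mu)=(0,-1)$, and $\psi_{-t}$ has rank at most $\delta(t)$ at $(z,0)$. The maps $\psi_{-t}(\cdot,0)$ and $\phi_{-t}$ agree on $A$, so their differentials agree almost everywhere on $A$. It follows that $\delta(-t)=\delta(t)$ for every $t$. Reversing links gives $\delta(2s-t)=\delta(t)$. Hence
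\begin{equation}\label{drop}
\delta(t)<\delta\quad\text{for all }t\in s\Z.
\end{equation}

Choose $\phi$ and $z$ such that $D\phi_{s/2}(z)$ has rank $\delta$, while $D\phi_t(z)$ has smaller rank for all $t\in s\Z$. Some minor of $D\phi_t(z)$ is a nonzero homogeneous polynomial of degree $\delta$ in $(\cs t,\sn t)$ which vanishes on $s\Z$. On $\R^n$ this is impossible. On $S^n$ it has at most $\delta$ zeros modulo $\pi$, so $s\Z+\pi\Z=(\pi/g)\Z$ with $g\leq n-1$. Since $\delta(t+\pi)=\delta(t)$, we get $\delta(\pi/g)<\delta$. Now~\eqref{full} forces $s=\pi/g$.
\end{proof}

\section{Proof of the Euclidean theorem}
\begin{proof}[Proof of Theorem~\ref{flat2}]
By Proposition~\ref{key}, every normal vector at a point of $F$ generates a horizontal ray. We will use the fact that a shortest path $\gamma$ in a set of positive reach, parametrized with constant speed, is $C^{1,1}$ and satisfies $\gamma''\in N_\gamma$ almost everywhere~\cite{Ly1}. By~\eqref{reach}, shortest paths in $L$ have $|\gamma''|\leq|\gamma'|^2/a$. Nearby points of $L$ are joined by such a path, of length at most twice their distance.

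\emph{Step 1. $L'$ is closed.} Otherwise, we can choose $o\in L'$, and a nearest point $p\in L\setminus L'$, with $|p-o|$ as small as we like. Let $V=\{q\in L: |q-o|<|p-o|\}\subset L'$. The function $|\gamma-o|^2$ is strictly convex along nonconstant shortest paths near $o$. Thus shortest paths between points of $V$ stay in $V$. So do shortest paths from $p$ to points of $V$, apart from their initial point.

Let $\tau$ be the orthogonal projection onto $\nu^\perp$. By~\eqref{reach}, $|D\nu|\leq1/a$ on $L'\setminus E$. In the convex charts, curves in $L'$ can be pushed off $E$ with arbitrarily small change of length. Hence $\tau$ is Lipschitz on $V$.

Let $\gamma_1,\gamma_2:[0,1]\to L$ be shortest paths from $p$ to $q_1,q_2\in V$. Put $\Delta=\gamma_1-\gamma_2$, $\tau_i=\tau\circ\gamma_i$ and $u=\tau_1\Delta'$. On $(0,1]$ we have $\tau_i\gamma_i'=\gamma_i'$ and $\tau_i\gamma_i''=0$ almost everywhere, so
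$$\Delta'=u+(\tau_1-\tau_2)\gamma_2',\qquad u'=\tau_1'\Delta'-(\tau_1-\tau_2)\gamma_2''.$$
Gronwall's inequality gives $|q_1-q_2|\leq\text{const}\cdot|\gamma_1'(0)-\gamma_2'(0)|$. Thus $V$ is a Lipschitz image of a subset of $T_p$. This is impossible, since $\dim V=n-1$ and $\dim T_p\leq n-2$.

\emph{Step 2. We may assume that $L=L'$ and $E\neq\emptyset$.} By Step 1, a component $C$ of $L$ which is not contained in $L'$ lies in $F$. At its points, $\kappa=0$ on the relative interior of the normal cone. So a shortest path in $C$ satisfies $\lb\gamma'',v\rb\leq0$ for all $v\in N_\gamma$. Taking $v=\gamma''$ shows that it is straight. Hence $C$ is convex. All its normal rays are horizontal, so $P=f(P(C)+d_C)$.

If $F=\emptyset$, then $\kappa(\pm\nu)=0$ on $L$, so $D\nu=0$ almost everywhere. Any component $C$ of $L$ is then a hyperplane, and the same formula holds. In the remaining case, $L=L'$ and $F=E$ is nonempty and closed.

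\emph{Step 3. Each component of $E$ lies in a hyperplane, and $\nu$ is normal to this hyperplane along it.} For $n=2$ the set $E$ is discrete, so let $n\geq3$. It suffices to show that $\nu|_E$ has derivative zero almost everywhere, for then $\nu$ and $\lb p,\nu\rb$ are locally constant on $E$.

Suppose that $r(\nu(p))=r(-\nu(p))=\infty$. For any $R$, we have $r(\pm\nu)>R$ on a neighborhood of $p$ in $L$. By Lemma~\ref{kappa}, $|D\nu|\leq1/R$ almost everywhere on this neighborhood. So $\nu$ has derivative zero at $p$.

Now fix $s<\infty$ and a local choice of $\nu$, and consider the points $p\in E$ with $r(\nu(p))=s$. Put $q=p+s\nu(p)$. Lemma~\ref{gap}(2), applied from $q$ to $p$, shows that $\nu(q)=\nu(p)$ for a suitable choice of sign. The map $p\mapsto q$ is thus locally bi-Lipschitz between subsets of $E$. For almost every such $p$, both $p$ and $q$ are generic, and the chain rule applies. By~\eqref{II} at $p$ and at $q$, with $w=\pm\nu$,
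$$\lb\nabla_e\nu,e\rb=0=\lb\nabla_e\nu,e+s\nabla_e\nu\rb\quad\text{for }e\in T_pE.$$
So $\nabla_e\nu=0$.

\emph{Step 4. Each component $E_0$ of $E$ bounds a convex set in its hyperplane $H$.} Near a point of $E_0$, the set $L$ is a $C^{1,1}$ graph over a domain in $H$ bounded by $E_0$. For $n\geq3$ this domain is the subgraph of a semiconcave function. By~\eqref{II}, the Hessian of this function is nonpositive almost everywhere, so the function is concave. The closed connected hypersurface $E_0$ separates $H$ into two components. Let $C$ be the closure of the one on the side of these domains. It is closed, connected and locally convex, hence convex by the Tietze--Nakajima theorem. For $n=2$, it is a half-line.

Along $E_0$, the sets $C$ and $L$ have the same normal cones. These cones fill
$$W=(H\setminus\operatorname{int}_HC)+\R\nu,$$
and $P=f(P(E_0)+d_C)$ on $W$.

\emph{Step 5. Assembling the pieces.} The maximal horizontal geodesic through a point of $\operatorname{int}W\setminus L$ is a ray starting on $E_0$. So the sets $\operatorname{int}W$ belonging to different components of $E$ are disjoint. Each is a union of open half-spaces. Hence either $E$ is connected, or $E$ has two components and the two sets $W$ are half-spaces with parallel boundaries.

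Let $\Omega$ be the complement of the one or two sets $W$. It is open and convex, and may be empty. A horizontal geodesic meeting $E$ lies in one of the sets $W$, and each point outside $E$ carries only one horizontal direction. So a maximal horizontal geodesic which meets $\Omega$ is a line contained in $\Omega$. By Lemma~\ref{kappa}, $\nu$ is locally constant on $L\cap\Omega$. Thus the horizontal direction is constant on $\Omega$. It is continuous outside $E$, so it agrees with the direction $\R\nu$ of each $\partial W$. In particular, two components of $E$ have the same direction $\R\nu$; if $\Omega=\emptyset$, this holds because the two sets $\partial W$ coincide. On $\overline\Omega$, the map $P$ depends only on the coordinate $y$ in this direction.

If $E$ is connected, we conclude that $P=f(P(E)+d_C)$ everywhere. Otherwise, choose coordinates in which the half-spaces are $\{x\leq0\}$ and $\{x\geq h\}$, and the components of $E$ are $\{x=y=0\}$ and $\{x=h,\ y=y_1\}$ with $y_1\geq0$. After reflecting $[0,a]$, the first lies in $L_0$. Then $P=f(y)$ for $0\leq x\leq h$. Hence $y_1=ja$ for an integer $j$, and $P=P_{h,j}(x,y)$.
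\end{proof}

\section{Proof of the spherical theorem}
Now let $X=S^n$. By Lemma~\ref{kappa}, $F$ is nonempty. For $p\in F$, the number $\ell(p)=\pi/g$ is a multiple of $a$. This proves Theorem~\ref{round}(1).

For part (2), assume that $n\geq4$. Put $M=P^{-1}(a/2)$ and
$$\Gamma=\frac{\pi}{\lcm(1,\dots,n-1)}\,\Z.$$
Every $\ell(p)$ lies in $\Gamma$. Call a horizontal geodesic $c$ \emph{exceptional} if it meets $F$ at two consecutive times, say $0$ and $s>0$, with $s\notin\Gamma$. Then $s<\ell(c(0))$ and $s<\ell(c(s))$. By Lemma~\ref{gap}(2), both points lie in $E$, and $c$ is tangent to $\nu$ at both.

Define $\alpha_0=0$, $\beta_0=s$, and
$$\alpha_{k+1}=\alpha_k+\ell(c(\alpha_k)),\qquad\beta_{k+1}=\beta_k+\ell(c(\beta_k)).$$
If $c$ stays horizontal past $\alpha_k$, then it is horizontal up to $\alpha_{k+1}$, and $c(\alpha_{k+1})\in F$. The same holds for $\beta_k$. If $c$ stopped being horizontal at some positive time, both sequences would reach that time. But $\alpha_k\in\Gamma$ and $\beta_k\notin\Gamma$. So an exceptional geodesic is horizontal for all time, and both sequences are infinite.

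\begin{lem}\label{thin}
The set $B$ of points of $M$ on exceptional geodesics has topological dimension at most $n-3$.
\end{lem}
\begin{proof}
For $s\in a\Z\setminus\Gamma$ and a local choice of $\nu$, let $E_s=\{p\in E\mid r(\nu(p))=s\}$. This set is locally closed. Put $\Phi_t(p)=c_{\nu(p)}(t)$. Then $B$ is a countable union of homeomorphic images of compact subsets of such sets $E_s$, under maps $\Phi_t$ with $t\in a/2+a\Z$. A subset of the $(n-2)$-manifold $E$ with empty interior has dimension at most $n-3$. So by the countable sum theorem~\cite{HW}, it suffices to show that $E_s$ has empty interior. Suppose that $U\subset E_s$ is open in $E$ and nonempty. Put $g=n-1$.

\emph{Step 1. Almost every $p\in U$ has $\alpha_k=k\pi/g$ and $\beta_k=s+k\pi/g$, and $c=c_{\nu(p)}$ is in $E$ at all of these times.} For generic $p\in U$, consider the $(n-2)$-dimensional space of Jacobi fields along $c$,
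$$\cW=\{t\mapsto D\Phi_t(e)=\cos t\cdot e+\sin t\cdot\nabla_e\nu\mid e\in T_pE\}.$$
For $t\in a\Z$, the map $\Phi_t$ sends $U$ into $L$. Where its value is in $E$, the geodesic is tangent to $\nu$, so $\Phi_t$ is locally bi-Lipschitz there. Hence, for almost every $p$, all points of $E$ on $c$ are generic, and by the chain rule they all define the same space $\cW$. Fix such a $p$.

Suppose that $z=c(t_0)\in E$. Let $K$ be the Jacobi field with $K(t_0)=0$ whose derivative at $t_0$ is a unit vector in $N_z\cap\nu^\perp$. Then $\cW\oplus\R K$ is the Lagrangian space of normal Jacobi fields determined by $E$ at $z$. By~\eqref{II}, none of its nonzero elements vanishes in $(t_0,t_0+\ell(z))$. Suppose that $c(t)\in F$ for some $t$ in this interval. Then $\cW(t)\subset T_{c(t)}$. Also $K(t)\in T_{c(t)}$, because $K$ comes from geodesics which are horizontal on this interval. Thus $\dim T_{c(t)}=n-1$, and $c(t)\in E$.

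Every $\alpha_k$ or $\beta_k$ other than $\alpha_0$ lies strictly between two consecutive terms of the other sequence. By induction, $c$ is in $E$ at all of these times. The intervals $(\alpha_k,\alpha_{k+1})$ and $(\beta_k,\beta_{k+1})$ cover $(0,\infty)$, so nonzero elements of $\cW$ never vanish.

We now divide by $\cW$, as in Wilking's transversal Jacobi equation~\cite{Wi}. Let $\omega(K,\tilde K)=\lb K,\tilde K'\rb-\lb K',\tilde K\rb$. Fix a basis of $\cW$, with Gram determinant $G(t)>0$. For a normal Jacobi field $K$ with $\omega(K,\cW)=0$, let $D_K(t)$ be the determinant of this basis together with $K$. These functions form a two-dimensional space, and
\begin{equation}\label{wronski}
D_KD_{\tilde K}'-D_K'D_{\tilde K}=G\cdot\omega(K,\tilde K).
\end{equation}
To check this at a given time, add elements of $\cW$ to make $K$ and $\tilde K$ orthogonal to $\cW$ at that time. By~\eqref{wronski}, zeros of nonzero functions in this space are simple, and zeros of independent functions interlace. A Lagrangian space of normal Jacobi fields on $S^n$ has a basis $\sin(t-t_i)e_i$, with $e_i$ parallel and orthonormal. So each nonzero $D_K$ is a multiple of a product of $g$ factors $\sin(t-t_i)$.

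Let $\chi(t)$ be the next zero after $t$ of a nonzero $D_K$ vanishing at $t$. Then $\chi$ is strictly increasing, and its $g$-th iterate is $t\mapsto t+\pi$. By the above and Proposition~\ref{key},
$$\chi(\alpha_k)\geq\alpha_{k+1}\geq\alpha_k+\pi/g.$$
Iterating $g$ times forces equality throughout. The same applies to $\beta_k$.

\emph{Step 2. The position of $\cW$.} By Step 1, the functions $D_K$ include $\sin gt$ and $\sin g(t-s)$, where $0<s<\pi/g$. So $G$ is constant, by~\eqref{wronski}. The Lagrangian space determined by $E$ at $p$ has a basis $J_i=\sin(t-i\pi/g)e_i$, $0\leq i<g$. In it, $\cW$ is a hyperplane $\{\sum x_iJ_i\mid\sum b_ix_i=0\}$. Up to a constant factor,
$$G(t)=\sum_ib_i^2\prod_{j\neq i}\sin^2(t-j\pi/g).$$
Evaluating at the times $i\pi/g$ shows that all $b_i^2$ are equal. So for some choice of signs,
\begin{equation}\label{signs}
\cW=\Big\{\sum x_iJ_i\ \Big|\ \sum\pm x_i=0\Big\}.
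\end{equation}

\emph{Step 3. Smoothness.} With $p$ as in Step 1, take a unit vector $v$ near $\nu(p)$ in the relative interior of $N_p$. The point $q=c_v(\pi/g)\in F$ is near $c(\alpha_1)\in E$, so $q\in E$. By Lemma~\ref{gap}(1), $\ell(q)=\pi/g$. Moving $-c_v'(\pi/g)$ slightly into the relative interior of $N_q$ gives a link of length $\pi/g$ which starts in $U$ and is terminal at both ends.

Such links sweep out an open subset of $M$. They form the set $\cS$ of the first case in the proof of Proposition~\ref{key}. By~\eqref{drop}, at almost every point of this open set, all multiples of $\pi/g$ are focal times of $M$. This determines all $g=n-1$ principal curvatures, and they are constant and distinct. A $C^{1,1}$ hypersurface with almost everywhere constant mean curvature is smooth. So this part of $M$ is isoparametric, and locally extends to a compact isoparametric hypersurface~\cite{Mu}. The initial points of the links contain a piece of its $(n-2)$-dimensional focal submanifold. This piece is open in $E$, by invariance of domain.

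Shrink $U$ to lie in this piece. Step 1 allows the same argument at almost every point of $\Sigma=\Phi_s(U)$, which is open in $E$. After shrinking $U$ again, $\Sigma$ is therefore smooth. It is a hypersurface in the tube $M_s$ of radius $s$ about the first focal submanifold. This tube is isoparametric, with $g$ simple principal curvatures. At almost every point of $\Sigma$, the tangent space is $\cW(s)$, and the $J_i(s)$ are the principal directions of $M_s$.

\emph{Step 4. The contradiction.} Since $g\geq3$, M\"unzner's theorem~\cite{Mu} gives $g\in\{3,4,6\}$. Isoparametric hypersurfaces with $3$, $4$ and $6$ simple principal curvatures were classified by Cartan~\cite{Ca}, Takagi~\cite{Ta}, and Dorfmeister and Neher~\cite{DN}. They are orbits, with finite isotropy, of $SO(3)$, $SO(2)\times SO(3)$ and $SO(4)$ respectively. The second group acts in the standard way on $2\times3$ matrices.

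The hyperplanes~\eqref{signs} lift to finitely many left-invariant distributions on the group. Since $\Sigma$ is smooth, it locally lifts to an integral hypersurface of one of them. This distribution is then a subalgebra of codimension one. In a compact Lie algebra, such a subalgebra contains the commutator algebra, since its orthogonal complement is central. This excludes $g=3$ and $g=6$.

For $g=4$, the subalgebra must be $\mathfrak{so}(3)$. At a diagonal matrix $\operatorname{diag}(\sigma_1,\sigma_2)$, consider the rotations of the last two columns. They fix the focal point $\operatorname{diag}(1,0)$, so their orbit is tangent to a principal direction. But no hyperplane~\eqref{signs} contains a principal direction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{round}(2)]
A connected $(n-1)$-manifold is not disconnected by a set of dimension at most $n-3$~\cite{HW}. So $M\setminus B$ is connected and nonempty.

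For $x\in M\setminus B$, let $c_x$ be the maximal horizontal geodesic with $c_x(0)\in L_0$ and $c_x(a/2)=x$. It meets $F$ at some time in $(0,\pi]\cap a\Z$, and all times at which it meets $F$ have the same class $\vartheta(x)\in\R/\Gamma$. Since $F$ is closed, the finitely many level sets of $\vartheta$ are closed in $M\setminus B$. Hence $\vartheta$ is constant.

We claim that $c_x(0)\in F$ for some $x\in M\setminus B$. If $L_0$ has a terminal normal vector, we use its geodesic, which cannot be exceptional. Otherwise all tangent cones of $L_0$ are linear spaces, so $L_0$ is a closed $C^{1,1}$ submanifold~\cite[Theorem 1.1]{Ly2}. Its normal sphere bundle $M$ is connected, and closed hypersurfaces of $S^n$ are two-sided. So $L_0$ has codimension at least two, and $L_0\subset F$. This proves the claim.

Thus $\vartheta=0$. The same argument for $L_a$ gives $\vartheta=a$ modulo $\Gamma$. So $a=\pi/k$ lies in $\Gamma$, which means that $k$ divides $\lcm(1,\dots,n-1)$.
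\end{proof}

\section{Examples of spirals on spheres}
We end with the examples which show that Theorem~\ref{round}(2) needs $n\geq4$. The one on $S^2$ is from~\cite{GM} and~\cite{Su}.

\begin{example}
Let $a=\pi/k$, and choose points $p,q$ at distance $a$ on the equator of $S^2$. Define $P=f\circ d_p$ on the northern hemisphere, and $P=f(a+d_q)$ on the southern one. Both formulas give $f(t)$ on the equator, where $t$ is longitude measured from $p$ toward $q$. The map $P$ is a submetry onto $[0,\pi/k]$. Its fibers consist of half-circles joining longitude $t$ to $-t$ and to $2a-t$, so they are connected.

Rescale $P$ and precede it by the Hopf fibration $S^3\to S^2(1/2)$. The result is a submetry $S^3\to[0,\pi/2k]$ with connected fibers, for every $k$.
\end{example}

For $k\geq2$, the exceptional geodesics in $S^3$ fill the Clifford torus over the equator. Here $g=2$, and the group in the last step of Lemma~\ref{thin} is a $2$-torus, whose left-invariant line fields are all integrable.

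\end{document}
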